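\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The tropical Fay identity by exchange of paths]
{The tropical Fay identity by exchange of paths, and
the ultra-discrete periodic Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the tropical Fay identity of Inoue and
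Takenawa, by moving one path from one optimal flow to another.
No Riemann surface and no limit is used.
The proof shows exactly when the identity holds: the original statement
needs a condition on the four points, and we give a counter example
without it. We deduce the theta function solution of the ultra-discrete
periodic Toda lattice, which needs no correction.
\end{abstract}

\keywords{tropical geometry, theta function, network flow, Toda lattice}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Background and main results}

Fay's trisecant identity \cite{Fay} is a three-term relation among theta
functions, attached to four points on a Riemann surface.
Inoue and Takenawa \cite[Theorem 2.4]{IT09} stated a tropical analogue
\begin{equation}\label{fay}
  F_i=\min[F_{i+1},F_{i+2}]
\end{equation}
for a family of hyperelliptic tropical curves $\Gamma_C$.
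Each of $F_1,F_2,F_3$ is a sum of four tropical theta functions, and a
sign rule selects the index $i\in\Z/3\Z$.
They used it to solve the ultra-discrete periodic Toda lattice (UD-pToda)
\begin{equation}\label{toda}
\begin{split}
  &Q_n^{t+1}=\min[W_n^t,\,Q_n^t-X_n^t],\qquad
   W_n^{t+1}=Q_{n+1}^t+W_n^t-Q_n^{t+1},\\
  &X_n^t=\min_{k=0,\dots,g}\sum_{l=1}^k(W_{n-l}^t-Q_{n-l}^t),
\end{split}
\end{equation}
where $n\in\Z/(g+1)\Z$ and $\sum_nQ_n^t<\sum_nW_n^t$
\cite[Theorem 3.5]{IT09}.

Inoue and Iwao \cite{II} extended the statement to more general smooth
plane tropical curves. Recently George \cite[Theorem 7.2]{George} proved a
version without signs, for four vertices on the outer face of a planar
tropical curve. All three arguments start from the classical identity and
require the asymptotics of Abelian integrals on a degenerating family of
Riemann surfaces.

The first aim of this paper is to prove the identity on the graph itself.
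After completing a square, the tropical theta function is the least energy
of a flow, and the whole mechanism is the one-line inequality
\eqref{exchange}. This gives an identity on an arbitrary metric graph
(Theorem \ref{thm:G}). A shortest path computation then converts it into
the form \eqref{fay}, with the sign rule (Theorem \ref{thm:F}).

One correction is unavoidable. The theorem of \cite{IT09} is stated for any
four points at which the signs are defined, and \emph{in this generality it
is false} (Example \ref{ex}). We prove it in every case in which it is true.
Namely, \eqref{fay} is an identity if and only if at least one of the three
pairings of the four points cannot be realized by two disjoint paths.
This condition holds for any four points on a common face, and in
particular for any four vertices of $\Gamma_C$. In the remaining cases the
minimum of $F_1,F_2,F_3$ is still attained twice, but no choice of $i$ makes
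\eqref{fay} an identity.

The second aim is to deduce \cite[Theorem 3.5]{IT09} in full
(Theorem \ref{thm:toda}). This includes the fact that the solution lies in
the prescribed isolevel set, which we obtain from the same identity.

The exchange of paths between two flows is a standard device. It underlies
the M-convexity of minimum cost flows (see Murota \cite{Murota}), and
Danilov, Karzanov and Koshevoy \cite{DKK} used it to obtain tropical
Pl\"ucker relations from planar flows. The relation between the tropical
theta function and nearest lattice points is in \cite{MZ}, and the distance
from a cycle modulo $2$ appears in Zharkov's description of tropical theta
characteristics \cite{Zharkov}. Our contribution is to apply these ideas to
Fay's identity and to find its exact range of validity.
From \cite{IT09} we take only definitions.

\subsection{Tropical theta function}

Let $\Gamma$ be a finite connected graph of genus $g\geq1$, whose edges $e$
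are oriented and have lengths $\ell_e>0$. We subdivide the edges so that
there are no loop edges and all the points under discussion are vertices.
A \emph{chain} is a real linear combination $x=\sum_ex_e\,e$ of edges, and
we set
\[
  \langle x,y\rangle=\sum_e\ell_ex_ey_e,\qquad |x|^2=\langle x,x\rangle .
\]
A path from $P$ to $P'$ gives an integer chain with boundary $P'-P$.
Constant paths are allowed. The lattice $H=H_1(\Gamma,\Z)$ consists of the
integer chains $x$ with $\partial x=0$. Fix a basis $B_1,\dots,B_g$ of $H$,
and put
\[
  K_{ij}=\langle B_i,B_j\rangle,\qquad
  \eta(x)=(\langle x,B_j\rangle)_{j=1,\dots,g},\qquad
  \hat\beta=\sum_j\beta_jB_j\quad(\beta\in\R^g).
\]
The period matrix $K$ is positive definite, so $\eta$ maps the chains onto
$\R^g$. A point $P_j$ of the universal cover of $\Gamma$ is given by a path
$\rho_j$ starting at a base point, and
$\int_{P_j}^{P_k}=\eta(\rho_k-\rho_j)$.
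We also write $P_j$ for the end point of $\rho_j$ on $\Gamma$.

\begin{definition}[\cite{MZ,IT09}]
For $\beta,\bZ\in\R^g$ and $\bfm\in\Z^g$, set
\begin{align*}
  q_\beta(\bfm,\bZ)&=\tfrac12\bfm K\bfm^\top+\bfm\cdot(\bZ+\beta K),\\
  \Theta[\beta](\bZ)&=\tfrac12\beta K\beta^\top+\beta\cdot\bZ
     +\min_{\bfm\in\Z^g}q_\beta(\bfm,\bZ),\qquad \Theta=\Theta[0].
\end{align*}
\end{definition}

For $\bZ=\eta(x)$ we have
$\frac12\beta K\beta^\top+\beta\cdot\bZ+q_\beta(\bfm,\bZ)
=\frac12|\hat{\bfm}+\hat\beta+x|^2-\frac12|x|^2$. Hence
\begin{equation}\label{square}
  \Theta[\beta](\eta(x))=N(\hat\beta+x)-\tfrac12|x|^2,
  \qquad\text{where}\quad N(x)=\min_{y\in x+H}\tfrac12|y|^2 .
\end{equation}
In particular $\Theta[\beta]$ is even when $\beta\in\frac12\Z^g$.

\subsection{Spectral curve of the UD-pToda}\label{sec:curve}

The conserved quantities of \eqref{toda} are the tropicalized coefficients
of the characteristic polynomial of its Lax matrix \cite{IT08}.
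Their explicit form is as follows (see \cite{Takagi}).
Arrange $Q_1,W_1,\dots,Q_{g+1},W_{g+1}$ on a circle in this order.
For $0\le i\le g$, the quantity $C_i(Q,W)$ is the least sum of $g+1-i$
pairwise non-adjacent entries, and $C_{-1}(Q,W)=\sum_n(Q_n+W_n)$.
For $C=(C_{-1},\dots,C_g)\in\R^{g+2}$ the isolevel set is
\[
  \mathcal T_C=\Bigl\{(Q,W)\ \Big|\ \sum_nQ_n<\sum_nW_n,\ \
  C_i(Q,W)=C_i\ \ (-1\le i\le g)\Bigr\}.
\]
With $C_{g+1}=0$, put $L=C_{-1}-2(g+1)C_g$ and
\[
  \lambda_i=C_{g-i}-C_{g-i+1},\qquad
  p_i=L-2\sum_{j=1}^g(\min[\lambda_i,\lambda_j]-\lambda_0)
  \qquad(0\le i\le g).
\]
We assume the generic condition of \cite{IT09}, which reads
$\lambda_0<\dots<\lambda_g$ and $p_g=C_{-1}-2C_0>0$.

The compact part $\Gamma_C$ of the tropical spectral curve is a ladder in
the plane. It has lower vertices $V_0,\dots,V_g$ and upper vertices
$V_0',\dots,V_g'$, where $V_i$ and $V_i'$ have abscissa $\lambda_i$.
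The rung $V_iV_i'$ has length $p_i$, and the edges $V_{i-1}V_i$ and
$V_{i-1}'V_i'$ have length $\lambda_i-\lambda_{i-1}$.
The cycle $B_i$ runs counterclockwise around the $i$-th face.
Thus $K$ is tridiagonal, with
\begin{equation}\label{K}
  K_{ii}=p_{i-1}+p_i+2(\lambda_i-\lambda_{i-1}),\qquad
  K_{i,i+1}=K_{i+1,i}=-p_i .
\end{equation}

\subsection{Content}

In \S 2 we prove the tropical Fay identity, first without and then with
characteristics, and we specialize it to a bilinear equation.
In \S 3 we solve the UD-pToda.

\subsection{Notations}

Vectors in $\R^g$ are rows, and we put
\[
  \be_1=(1,0,\dots,0),\qquad \vec g=(g,g-1,\dots,1),\qquad
  \vec\lambda=(\lambda_1-\lambda_0,\dots,\lambda_g-\lambda_{g-1}).
\]
The total length of a subgraph $S$ is $\ell(S)$.
For a simple path $\sigma$ we have $|\sigma|^2=\ell(\sigma)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fay's trisecant identity on a metric graph}
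%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The identity without characteristics}

Fix $P_1,\dots,P_4$ on the universal cover of $\Gamma$.
For $\bZ\in\R^g$ we introduce three sums $D_i$, and attach to each of them
a pairing $\pi_i$ of $\{1,2,3,4\}$:
\begin{align*}
  D_1&=\Theta\Bigl(\bZ+\int_{P_1}^{P_3}\Bigr)
      +\Theta\Bigl(\bZ+\int_{P_2}^{P_4}\Bigr), & \pi_1&=23|14,\\
  D_2&=\Theta\Bigl(\bZ+\int_{P_2}^{P_3}\Bigr)
      +\Theta\Bigl(\bZ+\int_{P_1}^{P_4}\Bigr), & \pi_2&=13|24,\\
  D_3&=\Theta\Bigl(\bZ+\int_{P_1}^{P_3}+\int_{P_2}^{P_4}\Bigr)
      +\Theta(\bZ), & \pi_3&=34|12.
\end{align*}
For $\pi_i=ab|cd$ we set
\[
  G_i=D_i-\tfrac12|\rho_a-\rho_b|^2-\tfrac12|\rho_c-\rho_d|^2 .
\]
We call $ab|cd$ \emph{linked} if $\Gamma$ contains a path from $P_a$ to
$P_b$ and a path from $P_c$ to $P_d$ with no common point.

\begin{theorem}\label{thm:G}
On any metric graph $\Gamma$ the following hold.\\
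{\rm (i)} For every $\bZ$, the minimum of $G_1,G_2,G_3$ is attained at least
twice.\\
{\rm (ii)} We have $G_i=\min[G_{i+1},G_{i+2}]$ for all $\bZ$ if and only if
$\pi_i$ is not linked.
\end{theorem}

\begin{remark}\label{rem:face}
If $\Gamma$ is a plane graph and $P_a,P_b,P_c,P_d$ lie in this cyclic order
along the boundary of a face, bounded or not, then $ac|bd$ is not linked,
by the Jordan curve theorem.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:G}]
Step 1: Choose a chain $z$ with $\bZ=\eta(z+\rho_1+\rho_2)$.
For $\pi_i=ab|cd$, the arguments of $\Theta$ in $D_i$ are
$\eta(z+\rho_a+\rho_b)$ and $\eta(z+\rho_c+\rho_d)$. By \eqref{square},
\[
  G_i=A(ab|cd)-|z|^2-\sum_{j=1}^4\bigl(\langle z,\rho_j\rangle+|\rho_j|^2\bigr),
\]
where
\[
  A(ab|cd)=N(z+\rho_a+\rho_b)+N(z+\rho_c+\rho_d).
\]
So we may replace $G_i$ by $A(\pi_i)$ in both claims.

Step 2: Take $x\in z+\rho_a+\rho_b+H$ and $y\in z+\rho_c+\rho_d+H$ of least
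norm. Then $f=x-y$ is an integer chain with $\partial f=P_a+P_b-P_c-P_d$.
Replace each edge $e$ by $|f_e|$ arrows pointing in the direction of $f$,
and call a path \emph{directed} if it follows the arrows.
There are directed simple paths $\sigma$ from $P_c$ and $\tau$ from $P_d$
which end at $P_a$ and $P_b$ in some order.
Indeed, add a vertex $*$ with arrows from $P_a,P_b$ and to $P_c,P_d$.
Each vertex now has as many incoming as outgoing arrows, so the arrows split
into simple directed cycles, two of which pass through $*$.

Any directed simple path $\gamma$ satisfies $(f_e-\gamma_e)\gamma_e\ge0$ for
all $e$, and therefore
\begin{equation}\label{exchange}
  |x-\gamma|^2+|y+\gamma|^2
  =|x|^2+|y|^2-2\langle f-\gamma,\gamma\rangle\le|x|^2+|y|^2 .
\end{equation}
If $\gamma$ runs from $P_c$ to $P_b$, then $x-\gamma\in z+\rho_a+\rho_c+H$
and $y+\gamma\in z+\rho_b+\rho_d+H$, so that
\begin{equation}\label{ineq}
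  A(ac|bd)\le A(ab|cd).
\end{equation}
If it runs from $P_c$ to $P_a$, we get $A(bc|ad)\le A(ab|cd)$ in the same
way. Taking $\gamma=\sigma$, we see that $A(ab|cd)$ is not strictly smaller
than both of the other values. As $ab|cd$ was arbitrary, (i) follows.

Suppose that $ac|bd$ is not linked. If $\sigma$ ends at $P_a$ and $\tau$ at
$P_b$, then they meet, and we can switch from $\sigma$ to $\tau$.
Thus in either case there is a directed path, and hence a directed simple
path, from $P_c$ to $P_b$. So \eqref{ineq} holds. Interchanging $b$ and $d$
gives $A(ac|bd)\le A(ad|bc)$. Together with (i), this proves the ``if'' part
of (ii).

Step 3: Suppose that $ac|bd$ is linked, by disjoint simple paths $\sigma$
from $P_a$ to $P_c$ and $\tau$ from $P_b$ to $P_d$.
Take $z=\frac12(\sigma+\tau)-\rho_c-\rho_d$ and
$\mu=\frac18\ell(\sigma\cup\tau)$.
If $x-z$ is an integer chain, then $x_e\in\frac12+\Z$ on $\sigma\cup\tau$.
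Hence $\frac12|x|^2\ge\mu$, and equality forces $x$ to be supported on
$\sigma\cup\tau$. The chains $\pm\frac12(\sigma+\tau)$ show that
$A(ab|cd)=2\mu$. On the other hand, any $x\in z+\rho_a+\rho_c+H$ has
$\partial x=\frac12(P_a+P_c-P_b-P_d)$. The coefficients of $\partial x$ on
$\sigma$ add up to $1$, so $x$ is not supported on $\sigma\cup\tau$.
Thus $A(ac|bd)>2\mu=A(ab|cd)$, which proves the ``only if'' part.
\end{proof}

\subsection{The identity with characteristics}

Let $\alpha,\beta\in\frac12\Z^g$ be such that $4\alpha\cdot\beta$ is odd.
This covers the choice in \cite{IT09}: there $i$ is the first index with
$\beta_i\neq0$ modulo $\Z$, and the non-zero entries of $\alpha$ are
$\alpha_i=\frac12$ and, if $i>1$, $\alpha_{i-1}=-\frac12$.
For $\pi_i=ab|cd$ put
\[
  F_i=D_i+\Theta[\beta]\Bigl(\int_{P_a}^{P_b}\Bigr)
         +\Theta[\beta]\Bigl(\int_{P_c}^{P_d}\Bigr).
\]
Let $\bfm_{jk}\in\Z^g$ minimize $q_\beta(\,\cdot\,,\int_{P_j}^{P_k})$, and set
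\begin{equation}\label{signs}
\begin{gathered}
  s_1=(-1)^{2\alpha\cdot(\bfm_{32}+\bfm_{14})},\qquad
  s_2=(-1)^{2\alpha\cdot(\bfm_{31}+\bfm_{42})},\\
  s_3=-(-1)^{2\alpha\cdot(\bfm_{34}+\bfm_{12})}.
\end{gathered}
\end{equation}
These are the quantities of \cite[Theorem 2.4]{IT09}. As in that paper, the
signs are defined when the six minimizers in \eqref{signs} are unique.

\begin{theorem}[Tropical Fay identity]\label{thm:F}
Let $\Gamma$ be a metric graph whose vertices have valence at most $3$, for
instance $\Gamma_C$, and suppose that the signs are defined.
Then there is a unique $i\in\Z/3\Z$ with $s_{i+1}=s_{i+2}=-s_i$, and the
following hold.\\
{\rm (i)} For every $\bZ$, the minimum of $F_1,F_2,F_3$ is attained at least
twice.\\
{\rm (ii)} If some pairing is not linked, then
\[
  F_i=\min[F_{i+1},F_{i+2}]\qquad\text{for all }\bZ\in\R^g .
\]
This is the case when $\Gamma$ is a plane graph and the four points lie on
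the boundary of one face.\\
{\rm (iii)} If all three pairings are linked, then for each $j\in\Z/3\Z$
there is a $\bZ$ with $F_j>\min[F_{j+1},F_{j+2}]$.
\end{theorem}

The next proposition reduces this to Theorem \ref{thm:G}.

\begin{proposition}\label{prop:char}
Under the hypotheses of Theorem \ref{thm:F}:\\
{\rm (a)} $F_1-G_1=F_2-G_2=F_3-G_3$;\\
{\rm (b)} there is a unique $i$ with $s_{i+1}=s_{i+2}=-s_i$, and the pairings
$\pi_{i+1}$ and $\pi_{i+2}$ are linked.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:F}]
By (a), Theorem \ref{thm:G} holds with $F$ in place of $G$.
This gives (i) and (iii). By (b), a pairing which is not linked can only be
$\pi_i$. With Remark \ref{rem:face}, this gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char}]
Let $S$ be the union of the edges on which $\hat\beta$ is not an integer.
It is not empty, since $\beta\notin\Z^g$. Since $2\hat\beta\in H$, each
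vertex lies on an even number of edges of $S$, hence on $0$ or $2$.
So $S$ is a disjoint union of circles. Let $\delta$ be the distance on
$\Gamma$ obtained by giving the edges of $S$ length zero.
In this proof ``shortest'' refers to $\delta$.

Step 1: We show that for $j\ne k$
\begin{equation}\label{value}
  N(\hat\beta+\rho_k-\rho_j)=\tfrac18\ell(S)+\tfrac12\delta(P_j,P_k).
\end{equation}
The class $\hat\beta+\rho_k-\rho_j+H$ consists of the chains $x$ with
$\partial x=P_k-P_j$ whose coefficients lie in $\frac12+\Z$ on $S$ and in
$\Z$ elsewhere. The support of such an $x$ connects $P_j$ to $P_k$, which
gives ``$\ge$''. Conversely, let $\sigma$ be a shortest simple path from
$P_j$ to $P_k$. It never returns to a circle which it has left.
So we can orient the circles in such a way that $\sigma$ runs along them
only in the negative direction. Then $x=\sigma+\frac12S$ attains the bound.

A circle which shares no edge with $\sigma$ could be oriented either way,
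giving two minimizers. The six minimizers in \eqref{signs} are unique and
involve all pairs $\{j,k\}$. Hence for all $j\neq k$:
\begin{itemize}
\item[($*$)] every shortest simple path from $P_j$ to $P_k$ shares an edge
with every circle of $S$.
\end{itemize}

Step 2: Suppose that $S$ contains two circles $S'$ and $S''$.
A shortest path which visits both of them starts strictly nearer to one and
ends strictly nearer to the other. By ($*$), the function
$\delta(\,\cdot\,,S')-\delta(\,\cdot\,,S'')$ then has opposite signs at any
two of $P_1,P_2,P_3$, which is impossible. So $S$ is a single circle, and
($*$) gives $\delta(P_j,P_k)=\delta(P_j,S)+\delta(P_k,S)$.
By \eqref{square} and \eqref{value},
\[
  F_i-G_i=\tfrac14\ell(S)+\tfrac12\sum_{j=1}^4\delta(P_j,S)
  \qquad(i=1,2,3),
\]
which is (a).

Step 3: Let $r_j$ be a shortest path from $P_j$ to $S$, stopped at its first
point $U_j$ on $S$. The paths $r_j$ are pairwise disjoint, since otherwise
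some $r_j\cup r_k$ would contain a path violating ($*$).
Orient $S$, and let $\theta_j\in[0,\ell(S))$ be the length of the positive
arc from $U_1$ to $U_j$. The $\theta_j$ are distinct.
Let $c_j$ be the path which follows $\rho_1$ and $r_1$ to $U_1$, then this
arc to $U_j$, and then $r_j$ backwards to $P_j$. The chain
\[
  x_{jk}=c_k-c_j-\tfrac12\sgn(\theta_k-\theta_j)\,S
\]
has coefficients $\pm\frac12$ on $S$, $\pm1$ on $r_j\cup r_k$ and $0$
elsewhere. So it is the minimizer in \eqref{value}, that is,
$x_{jk}=\hat{\bfm}_{jk}+\hat\beta+\rho_k-\rho_j$.
In terms of the elements $n_j=c_j-\rho_j$ and $h=\hat\beta+\frac12S$ of $H$,
this reads
\[
  \hat{\bfm}_{jk}=n_k-n_j-h+
  \begin{cases}0&(\theta_k>\theta_j),\\ S&(\theta_k<\theta_j).\end{cases}
\]
Consider the character $\varepsilon(\hat{\bfm})=(-1)^{2\alpha\cdot\bfm}$ of
$H$. From $S=2h-2\hat\beta$ we get
$\varepsilon(S)=(-1)^{4\alpha\cdot\beta}=-1$. Therefore
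$\varepsilon(\hat{\bfm}_{jk})=\varepsilon(n_j+n_k+h)\sgn(\theta_k-\theta_j)$,
and $s_i=\varepsilon(n_1+\dots+n_4)\sgn y_i$ with
\[
  y_1=(\theta_2-\theta_3)(\theta_4-\theta_1),\quad
  y_2=(\theta_1-\theta_3)(\theta_2-\theta_4),\quad
  y_3=-(\theta_4-\theta_3)(\theta_2-\theta_1).
\]
These numbers are non-zero and add up to $0$. So exactly one of them differs
in sign from the other two, namely the largest in absolute value.
If $\theta_a<\theta_b<\theta_c<\theta_d$, it is the one attached to $ac|bd$,
because
\[
  (\theta_c-\theta_a)(\theta_d-\theta_b)
  =(\theta_b-\theta_a)(\theta_d-\theta_c)
  +(\theta_d-\theta_a)(\theta_c-\theta_b).
\]
Each of the pairings $ab|cd$ and $ad|bc$ is linked, by two disjoint arcs of
$S$ together with the paths $r_j$. This proves (b).
\end{proof}

Case (iii) does occur on the curves $\Gamma_C$. The following computation
is independent of the results above.

\begin{example}[Counter example]\label{ex}
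Let $g=2$ and $(C_{-1},C_0,C_1,C_2)=(7,3,1,0)$. Then
\[
  (\lambda_0,\lambda_1,\lambda_2)=(0,1,2),\qquad
  (p_0,p_1,p_2)=(7,3,1),\qquad
  K=\begin{pmatrix}12&-3\\-3&6\end{pmatrix}.
\]
Take $\beta=(\frac12,\frac12)$ and $\alpha=(\frac12,0)$.
Let $P_1$ be the point of the middle rung at distance $1$ from $V_1'$, and
let $P_2=V_1$, $P_3=V_0'$, $P_4=V_2'$. For $\rho_j$ take the straight
segment from $V_1'$ to $P_j$. The value $\Theta[\beta](\bZ)$ is the minimum
of $6\nu_1^2-3\nu_1\nu_2+3\nu_2^2+\nu\cdot\bZ$ over
$\nu=\bfm+\beta\in(\frac12+\Z)^2$. We find the following values, and each
minimizer is unique:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
  jk&32&14&31&42&34&12\\ \hline
  \int_{P_j}^{P_k}&(-4,3)&(1,-2)&(-2,1)&(-3,4)&(-1,-1)&(-2,2)\\
  \bfm_{jk}&(0,-1)&(0,0)&(0,0)&(0,-1)&(0,0)&(0,-1)\\
  \Theta[\beta]&-\frac12&1&1&-\frac12&\frac12&1
\end{array}
\]
Thus $s_1=s_2=1$ and $s_3=-1$, and \cite[Theorem 2.4]{IT09} asserts that
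$F_3=\min[F_1,F_2]$. At $\bZ=(-2,2)$ the arguments of $\Theta$ in
$D_1,D_2,D_3$ are
\[
  (0,1),\ (1,-2),\qquad(2,-1),\ (-1,0),\qquad(3,-3),\ (-2,2).
\]
The function $\Theta$ vanishes at all six points, since for $\bfm\in\Z^2$
\[
  \tfrac12\bfm K\bfm^\top
  =\tfrac92m_1^2+\tfrac32m_2^2+\tfrac32(m_1-m_2)^2
  \ge\tfrac32\bigl(|m_1|+|m_2|+|m_1-m_2|\bigr).
\]
Hence $F_1=F_2=\frac12$, whereas $F_3=\frac32$.
Here $34|12$ is linked, by the upper side of the ladder and the lower part
of the middle rung.
\end{example}

\begin{remark}
The limit argument in \cite{IT09} reads the sign of each term of a theta
series from $\alpha$ alone. The real parts of the Abelian integrals also
contribute phases, and this appears to be the source of the discrepancy.
The four points used there for the Toda lattice lie on the outer face, so
that application is unaffected.
\end{remark}

\subsection{Bilinear equation along a face}

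\begin{proposition}\label{prop:bil}
Let $\Gamma$ be a plane graph. Cut a simple path along the boundary of a
face into three consecutive arcs $u,v,w$, and let $\bu,\bv,\bw$ be their
images under $\eta$. Then for all $\bZ\in\R^g$
\begin{multline*}
  \Theta(\bZ)+\Theta(\bZ+\bu+\bw)\\
  =\min\bigl[\Theta(\bZ+\bu)+\Theta(\bZ+\bw),\
   \Theta(\bZ-\bv)+\Theta(\bZ+\bu+\bv+\bw)+\ell(v)\bigr].
\end{multline*}
\end{proposition}

\begin{proof}
Lift the path to the universal cover, and name the ends of the arcs
$P_1,P_3,P_2,P_4$ in this order. By Remark \ref{rem:face}, $\pi_3$ is not
linked, so $G_3=\min[G_1,G_2]$. With $\kappa=\frac12(\ell(u)+\ell(w))$ we have
\[
  G_1=D_1-\kappa-\ell(v),\qquad G_2=D_2-\kappa,\qquad G_3=D_3-\kappa-\ell(v).
\]
Hence $D_3=\min[D_1,D_2+\ell(v)]$, which is the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solution of the UD-pToda}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

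\subsection{The $\tau$-function and the isolevel set}

Let $\Gamma=\Gamma_C$ be as in \S\ref{sec:curve}. For $\bZ_0\in\R^g$ put
$\bZ_n=\bZ_0-nL\be_1$ and
\begin{equation}\label{QW}
\begin{split}
  T_n^t&=\Theta(\bZ_n+t\vec\lambda),\\
  Q_n^t&=T_{n-1}^t+T_n^{t+1}-T_{n-1}^{t+1}-T_n^t+C_g,\\
  W_n^t&=L+T_{n-1}^{t+1}+T_{n+1}^t-T_n^t-T_n^{t+1}+C_g .
\end{split}
\end{equation}
The next theorem is \cite[Corollary 2.13 and Theorem 3.5]{IT09}, with the
commutative diagram given there written out.

\begin{theorem}\label{thm:toda}
{\rm (i)} We have $T_{n+g+1}^t=T_n^t+an+bt+c$ with constants satisfying
$2b-a<(g+1)L$, and $Q_n^t,W_n^t$ have period $g+1$ in $n$.\\
{\rm (ii)} The functions $Q_n^t,W_n^t$ solve \eqref{toda}, and
\[
  T_n^{t+2}+T_n^t
  =\min[2T_n^{t+1},\,T_{n-1}^{t+2}+T_{n+1}^t+L]
  =2T_n^{t+1}+X_{n+1}^t .
\]
{\rm (iii)} For every $t$, the point $(Q^t,W^t)$ belongs to $\mathcal T_C$.
\end{theorem}

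Subtracting a common constant from all $Q_n^t$, $W_n^t$ and $\lambda_i$, with
$L$ fixed, does not affect the claims. So we assume $C_g=\lambda_0=0$.
Since $\bZ_0$ is arbitrary, it is enough to treat $t=0$, and we omit the
superscript $0$ from $Q$, $W$ and $X$.

We have $p_{i-1}-p_i=2(g+1-i)(\lambda_i-\lambda_{i-1})$ and $p_0=L$.
With \eqref{K} this gives $\vec gK=(g+1)L\be_1$.
Replacing $\bfm$ by $\bfm+\vec g$ in the definition of $\Theta$, we obtain
\begin{equation}\label{quasi}
  \Theta(\bZ-(g+1)L\be_1)=\Theta(\bZ)+\vec g\cdot\bZ-\tfrac12g(g+1)L .
\end{equation}

We use a tropical counterpart of the classical Baker--Akhiezer function.
For $0\le\xi\le\lambda_g$, let $P$ be the point with abscissa $\xi$ on the
lower side of the ladder. The arc from $V_0$ to $P$ has length $\xi$, and
its image under $\eta$ is
$\bw=(\min[\xi,\lambda_i]-\min[\xi,\lambda_{i-1}])_{i=1,\dots,g}$. Put
\[
  \varphi_n=\Theta(\bZ_n+\bw)-T_n^0,\qquad
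  \chi_n=\Theta(\bZ_n+\vec\lambda+\bw)-T_n^1 .
\]

\begin{lemma}\label{lem:BA}
We have
\begin{equation}\label{linear}
  \chi_n=\min[\varphi_n,\ \chi_{n-1}+W_n],\qquad
  \varphi_n=\min[\chi_{n-1}+\xi,\ \varphi_{n-1}+Q_n].
\end{equation}
Under $n\mapsto n+g+1$, both $\varphi_n$ and $\chi_n$ increase by
$Y(\xi)=\sum_{i=1}^g\min[\xi,\lambda_i]$.
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop:bil} twice along the outer face.
The arcs $V_g'\to V_0'\to V_0\to P$ have images $\vec\lambda$, $L\be_1$,
$\bw$, and the middle one has length $L$. Taking $\bZ=\bZ_n$ and subtracting
$T_n^0+T_n^1$ gives the first equation.
The arcs $V_0'\to V_0\to P\to V_g$ have images $L\be_1$, $\bw$,
$\vec\lambda-\bw$, and the middle one has length $\xi$. Taking
$\bZ=\bZ_n+\bw$ and subtracting $T_n^0+T_{n-1}^1$ gives the second.
The last claim follows from \eqref{quasi}, as $\vec g\cdot\bw=Y(\xi)$.
\end{proof}

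\begin{proof}[Proof of Theorem \ref{thm:toda}]
(i) By \eqref{quasi} the formula holds with $a=-gL$ and
$b=\vec g\cdot\vec\lambda=C_0$. Since $L=C_{-1}>2C_0$, we have
$2b-a<(g+1)L$. Substitution in \eqref{QW} gives the periodicity, and summing
over a period gives
\begin{equation}\label{sums}
  \sum_nQ_n=C_0<C_{-1}-C_0=\sum_nW_n .
\end{equation}

(ii) Take $\xi=\lambda_g$, so that $\bw=\vec\lambda$,
$\varphi_n=T_n^1-T_n^0$ and $\chi_n=T_n^2-T_n^1$.
The first equation of \eqref{linear} is then the first equality in (ii).
Since $Q_n=\varphi_n-\varphi_{n-1}$, it also says that the periodic sequence
$R_n=\chi_{n-1}-\varphi_{n-1}$ satisfies $R_{n+1}=\min[0,R_n+W_n-Q_n]$.
Iterating $g+1$ times, we get
\[
  R_n=\min\Bigl[X_n,\ R_n+\sum_l(W_l-Q_l)\Bigr].
\]
The sum is positive by \eqref{sums}. Hence $R_n=X_n$, which gives the second
equality in (ii). Moreover
\[
  Q_n^1=\chi_n-\chi_{n-1}=\min[\varphi_n-\chi_{n-1},W_n]=\min[Q_n-X_n,W_n].
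\]
Finally, by \eqref{QW} both $Q_n^1+W_n^1$ and $Q_{n+1}+W_n$ are equal to
$L+T_{n+1}^1-2T_n^1+T_{n-1}^1$.

(iii) The conditions on $C_{-1}$ and $C_0$ follow from \eqref{sums}.
For the others, let $\xi$ be arbitrary, and put
\[
  (\psi_{2n},\xi_{2n},E_{2n})=(\varphi_n,\xi,Q_n),\qquad
  (\psi_{2n+1},\xi_{2n+1},E_{2n+1})=(\chi_n,0,W_n).
\]
Then \eqref{linear} becomes
\begin{equation}\label{psi}
  \psi_j=\min[\psi_{j-1}+\xi_j,\ \psi_{j-2}+E_j].
\end{equation}
Consider the tilings of $\Z/(2g+2)\Z$ by single sites $\{j\}$ of weight
$\xi_j$ and pairs $\{j-1,j\}$ of weight $E_j$.
A tiling with $g+1-i$ pairs is a choice of $g+1-i$ pairwise non-adjacent
entries $E_j$, and it has $i$ single even sites.
So the least weight of a tiling is
\[
  M(\xi)=\min_{0\le i\le g+1}[\,i\xi+C_i(Q,W)\,],
  \qquad\text{where } C_{g+1}(Q,W)=0 .
\]

We claim that $M(\xi)=Y(\xi)$. By \eqref{psi}, the weight of a tile is at
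least the increment of $\psi$ across it, so $M(\xi)\ge Y(\xi)$.
Call a tile \emph{tight} if equality holds. By \eqref{psi}, a tight tile ends
at every $j$, and we need a tiling by tight tiles.
If all pairs are tight, use pairs only. Otherwise some $\{j\}$ is tight.
Start at $j+2g+1$ and move downwards by tight tiles until we arrive at $j-1$
or at $j$. In the latter case add the tile $\{j\}$.
This tiles one period, and proves the claim.

For $1\le i\le g$ and $\lambda_{g-i}<\xi<\lambda_{g-i+1}$ we have
\[
  M(\xi)=Y(\xi)=i\xi+\lambda_1+\dots+\lambda_{g-i}=i\xi+C_i .
\]
Only one term of $M$ has slope $i$, and so $C_i(Q,W)=C_i$.
\end{proof}

\begin{remark}
Translating $\bZ_0$ by an element of $\Z^gK$ adds an affine function of
$(n,t)$ to $T_n^t$, and does not change $Q_n^t$ or $W_n^t$.
So \eqref{QW} defines a map from the tropical Jacobian $\R^g/\Z^gK$ to
$\mathcal T_C$, which carries the translation by $\vec\lambda$ to the time
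evolution. That this map is bijective is a separate theorem \cite{IT09b},
which we neither use nor reprove.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DKK}
V.~I.~Danilov, A.~V.~Karzanov and G.~A.~Koshevoy,
\emph{Planar flows and quadratic relations over semirings},
arXiv:1102.2578.

\bibitem{Fay}
J.~D.~Fay, \emph{Theta functions on Riemann surfaces},
Lecture Notes in Math. 352, Springer, 1973.

\bibitem{George}
T.~George, \emph{Tropicalization of Fock's inverse spectral transform},
arXiv:2609.06241.

\bibitem{II}
R.~Inoue and S.~Iwao,
\emph{Tropical spectral curves, Fay's trisecant identity, and generalized
ultradiscrete Toda lattice}, arXiv:1003.0057.

\bibitem{IT08}
R.~Inoue and T.~Takenawa,
\emph{Tropical spectral curves and integrable cellular automata},
Int. Math. Res. Not. IMRN (2008), Art. ID rnn019; arXiv:0704.2471.

\bibitem{IT09}
R.~Inoue and T.~Takenawa,
\emph{A tropical analogue of Fay's trisecant identity and the ultra-discrete
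periodic Toda lattice}, arXiv:0806.3318.
Statements are quoted from the arXiv version.

\bibitem{IT09b}
R.~Inoue and T.~Takenawa,
\emph{Tropical Jacobian and the generic fiber of the ultra-discrete periodic
Toda lattice are isomorphic}, arXiv:0902.0448.

\bibitem{MZ}
G.~Mikhalkin and I.~Zharkov,
\emph{Tropical curves, their Jacobians and theta functions},
arXiv:math/0612267.

\bibitem{Murota}
K.~Murota, \emph{Discrete convex analysis}, SIAM, Philadelphia, 2003.

\bibitem{Takagi}
T.~Takagi,
\emph{Combinatorial aspects of the conserved quantities of the tropical
periodic Toda lattice}, arXiv:1401.3395.

\bibitem{Zharkov}
I.~Zharkov, \emph{Tropical theta characteristics}, arXiv:0712.3205.

\end{thebibliography}

\end{document}
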